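\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ur}{{\rm ur}}
\newcommand{\Iw}{{\rm Iw}}

\title[Deep Congruences and $\sL$-Invariants]{Deep Congruences Between Newforms of Opposite Signs and Cancellation of $\sL$-Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conti and Gr\"af have conjectured that a $p$-new eigenform $f$ with large $\sL$-invariant is congruent, modulo a very high power of $p$, to an eigenform of the opposite Atkin-Lehner sign whose $\sL$-invariant is close to $-\sL(f)$. In this paper we construct such congruences when $p\geq 11$ and the residual representation is irreducible, and reducible and very generic at $p$. If it has multiplicity one, we obtain a unique partner and a congruence modulo $p^{1-v_p(\sL(f))}$ for all but an explicit small proportion of the eigenforms of large weight. A weaker congruence is proved for arbitrary multiplicity, with $O(\log k)$ exceptions in weight $k$.
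\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, $N$ a positive integer prime to $p$ and $k$ an even integer. Let $f\in S_k(\Gamma_0(Np))$ be an eigenform which is new at $p$. Then $a_p(f)=\varepsilon p^{(k-2)/2}$ with $\varepsilon=\pm1$, and we call $\varepsilon$ the sign of $f$. A finer invariant of $f$ at $p$ is its $\sL$-invariant. By the formula of Greenberg-Stevens (see \cite{GS} for $k=2$ and \cite{Cz2} in general) one has
\begin{equation}\label{GS}
\sL(f)=-2\,a_p'(k)/a_p(k),
\end{equation}
where $a_p(\kappa)$ is the $U_p$-eigenvalue in weight $\kappa$ of the Coleman family through $f$. We put $M(f)=-v(\sL(f))$, with $v$ the $p$-adic valuation. J. Bergdall and R. Pollack \cite{BP2} observed that $M(f)$ is usually of the order of $k$, and they conjectured its distribution. This has been confirmed under the following assumption, which is the hypothesis of the ghost theorem of Liu-Truong-Xiao-Zhao \cite{L2}. We keep it throughout the paper.

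\begin{assumption}\label{ass}
One has $p\geq 11$, and $\bar r$ is an absolutely irreducible two-dimensional mod $p$ representation of ${\rm Gal}(\overline\Q/\Q)$ which is modular of level $\Gamma_0(Np)$. Its restriction to a decomposition group at $p$ is reducible, and the ratio of its two characters on inertia is the $(a+1)$-st power of the cyclotomic character, with $2\leq a\leq p-5$.
\end{assumption}

The weights $k$ in which $\bar r$ occurs lie in one class modulo $p-1$. In this class the $\bar r$-part of $S_k(\Gamma_0(Np))$ has dimension $\frac{2mk}{p-1}+O(1)$ for an integer $m\geq1$, the multiplicity of $\bar r$. We denote by $S^{\varepsilon}$ the $\bar r$-part of the $p$-new subspace of sign $\varepsilon$.

\begin{theorem}[An, \cite{An}]\label{an}
As $k\to\infty$, the numbers $M(f)/k$, for the eigenforms $f$ in $S^+\oplus S^-$, become equidistributed in the interval $[0,\frac{p-1}{2(p+1)}]$.
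\end{theorem}

J. An determined moreover all but $O(\log k)$ of the numbers $M(f)$, and they come in equal pairs. By computation A. Conti and P. Gr\"af found a much stronger relation behind this doubling. Their conjecture (Conjecture 1.9 in \cite{CG}, to which we refer for the precise constants) predicts that an eigenform $f$ with $M(f)$ not too small has a unique partner $g$ of the same weight such that
\begin{itemize}
\item[(i).] $f$ and $g$ have opposite signs;
\item[(ii).] $\sL(f)$ and $\sL(g)$ cancel almost completely in $\sL(f)+\sL(g)$;
\item[(iii).] $f$ and $g$ are congruent modulo a power of $p$ whose exponent is close to $M(f)$.
\end{itemize}
By Theorem \ref{an} the exponent in (iii) typically grows linearly with $k$. In this paper we prove that such congruences exist. We put
$$
\gamma=\min\{a+2,\,p-1-a\},\qquad \beta=\lfloor\gamma/4\rfloor\geq1,
$$
$$
\eta=\frac{2}{(p-1)p^{\beta-1}},\qquad \lambda=\lfloor\log_pk\rfloor+2 .
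$$

\begin{theorem}[Theorem \ref{sharp}]\label{introsharp}
Assume $m=1$. As $k\to\infty$, a proportion at least $1-\eta-o(1)$ of the eigenforms $f\in S^\varepsilon$ have the following property. There is exactly one eigenform $g\in S^{-\varepsilon}$ with $M(g)=M(f)$, and it satisfies
$$
v(\sL(f)+\sL(g))\geq-\lambda,\qquad a_q(f)\equiv a_q(g)\pmod{p^{M(f)+1}}
$$
for all primes $q\nmid Np$.
\end{theorem}

As an example we take $N=1$, $p=19$ and the representation $\bar r$ attached to the cusp form of weight $12$. This form is ordinary at $19$, so $a=10$. It has no companion form, because there is no cusp form of level one and weight $8$. Hence $\bar r$ is not split at $19$ (see \cite{Gr}), and $m=1$. Here $\eta=1/171$, so the theorem applies to more than $99$ percent of the newforms of large weight which lift $\bar r$.

For arbitrary $m$ we measure the closeness of two eigenforms of opposite signs by
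$$
\delta(f,g)=\min\Big\{\inf_{q\nmid Np}v\big(a_q(f)-a_q(g)\big),\ v\Big(1+\frac{\sL(f)}{\sL(g)}\Big)\Big\}.
$$

\begin{theorem}[Theorem \ref{general}]\label{introgeneral}
For all but $O(m\log k)$ eigenforms $f\in S^\varepsilon$ one has $M(f)>\lambda$, and the following holds. The spaces $S^+$ and $S^-$ contain the same number $s$ of eigenforms $g$ with $M(g)=M(f)$, and $s=O(m\log k)$. If $g_1,\dots,g_s$ are those in $S^{-\varepsilon}$, then
$$
\delta(f,g_1)+\cdots+\delta(f,g_s)\geq M(f)-\lambda .
$$
Furthermore $s=m$ for a proportion at least $1-\eta-o(1)$ of the $f$.
\end{theorem}

We do not prove the whole conjecture. Representations outside Assumption \ref{ass} are not treated. When $s>1$, the depth obtained for a single partner is only $(M(f)-\lambda)/s$, since we cannot exclude that several $g_i$ share the congruence.

The ghost theorem concerns only the valuations of $U_p$-eigenvalues, so it does not directly give congruences for the other Hecke operators. As in \cite{An}, we combine it with \eqref{GS}. We blow up the two points of the (weight, eigenvalue)-plane at which the newforms of weight $k$ lie; such blow-ups are familiar from Colmez's space of trianguline representations \cite{Cz1}. The main point is that a part of the eigencurve then becomes finite over a long annulus, with $f$ and its partners lying over the points $\pm1$ of the middle circle. Hecke eigenvalues are bounded, and a bounded function on a long annulus is almost constant on the middle circle.

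Section 2 contains the estimates on Newton polygons. In section 3 we construct a Hecke module over the annulus and deduce Theorem \ref{introgeneral}. In section 4 we remove the logarithmic loss from the congruence when $m=1$.\\

\textbf{Notations and Conventions:} All spaces of forms and all rigid spaces are over $\C_p$, with $v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$. Eigenforms are taken for the operators $T_q$, $q\nmid Np$, and they are counted with multiplicity, that is, as members of an eigenbasis. The weight $k$ is large in terms of $p$, and implied constants depend only on $p$. We write $y_+=\max\{y,0\}$. The polygon of a sequence $h(n)$ is the lower convex hull of the points $(n,h(n))$, and a vertex is named by its abscissa. The Gauss valuation of a Laurent series, at prescribed valuations of the variables, is the least valuation of its terms.

\section{Vertices of the Ghost Polygon and Slopes of Overconvergent Forms Near a Classical Weight}
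In this section we compute the slopes of $U_p$ for the weights in a small disc around $k$. We recall first the results of Liu-Truong-Xiao-Zhao on the ghost conjecture of Bergdall-Pollack \cite{BP1}.

Let $\sK$ be the set of integers $\kappa\geq2$ with $\kappa\equiv k\pmod{p-1}$. The component of weight space containing $\sK$ is the disc $v(w)>0$, where the weight $\kappa$ has the coordinate $w_\kappa=\exp(p(\kappa-2))-1$. To each $\kappa\in\sK$ are attached integers $d^\ur_\kappa$ and $d^\Iw_\kappa$ with $0\leq 2d_\kappa^\ur\leq d_\kappa^\Iw$. One puts
$$
\nu_n(\kappa)=\big(\min\{n-d^\ur_\kappa,\ d^\Iw_\kappa-d^\ur_\kappa-n\}\big)_+,\qquad
G_n(w)=\prod_{\kappa\in\sK}(w-w_\kappa)^{\nu_n(\kappa)}.
$$
The ghost polygon at $w$ is the polygon of the sequence $v(G_n(w))$, $n\geq0$. We write $c=\frac12d_k^\Iw$ and $D=c-d_k^\ur$, so that $\nu_{c+i}(k)=(D-|i|)_+$.

\begin{theorem}[Liu-Truong-Xiao-Zhao]\label{ghost}
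The following statements hold.
\begin{itemize}
\item[(a).] For every $w$, the positive slopes of $U_p$ on the $\bar r$-part of the overconvergent cusp forms of weight $w$ are the positive slopes of the ghost polygon at $w$, with multiplicities multiplied by $m$. On both sides the multiplicity of the slope zero is independent of $w$.
\item[(b).] The integer $d^\Iw_\kappa$ is $0$ or $2$ for the least $\kappa\in\sK$, and it increases by $2$ from each $\kappa$ to the next. The sequence $d^\ur_\kappa$ is nondecreasing. It takes the values $1,2,3,\dots$ alternately $a+2$ times and $p-1-a$ times, in one of the two orders.
\item[(c).] The ghost polygon at $w_k$ has slope $\frac{k-2}2$ between $c-D$ and $c+D$. Its other slopes are at most $\frac{k-1}{p+1}$ or at least $\frac{p(k-1)}{p+1}$.
\item[(d).] Put $\widehat G_n=G_n/(w-w_k)^{\nu_n(k)}$. Then for $0\leq i\leq D$
$$
v(\widehat G_{c+i}(w_k))-v(\widehat G_{c-i}(w_k))=(k-2)i .
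$$
\end{itemize}
\end{theorem}

Part (a) is the main theorem of \cite{L2}. The other parts are in section 4 of \cite{L1}, and they are recalled in section 2 of \cite{L2}.

We note three consequences. Firstly, the slope $\frac{k-2}{2}$ part of the overconvergent $\bar r$-forms of weight $k$ is exactly $S^+\oplus S^-$. Indeed it is classical by Coleman's theorem \cite{C1}, and a $p$-old form of this slope would be accompanied by one of slope $k/2$, which (a) and (c) exclude. Hence
\begin{equation}\label{dim}
\dim S^++\dim S^-=2mD .
\end{equation}
Secondly, we put $k_j=k+(p-1)j$. By (b) one has $\frac12d^\Iw_{k_j}=c+j$, $c=\frac{k}{p-1}+O(1)$ and $d^\ur_\kappa=\frac{2\kappa}{p^2-1}+O(1)$. Therefore
\begin{equation}\label{range}
n\leq 2c\ \text{ and }\ \nu_n(k_j)>0\quad\Longrightarrow\quad |j|<2k .
\end{equation}
For such $j\neq0$ one has $v(j)<\lambda$. Thirdly, suppose that an integer $n$ beyond the slope zero part is a vertex of the ghost polygon at every point of a connected affinoid $B$ in weight space. By (a) and the theory of families (see \cite{C2}, \cite{CM}, \cite{Bu}), the spaces of $\bar r$-forms belonging to the slopes on the left of $n$ are the fibers of a finite projective $\sO(B)$-module. We call it the \emph{module of the vertex $n$}. It carries commuting operators $U_p$ and $T_q$, and the eigenvalues of $T_q$ on its fibers are integral.

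A point $w$ with $v(w)\geq1$ is a weight $k+t$ with $v(t)\geq0$, and then
\begin{equation}\label{coord}
v(w-w_{k_j})=1+e_j,\qquad e_j=v\big(t-(p-1)j\big).
\end{equation}
The vertices of the ghost polygon are described exactly in \cite{L1} by means of near-Steinberg ranges. We need only the following sufficient condition, which has a short proof.

\begin{lemma}\label{vertex}
Let $e_j\in[0,\infty]$ satisfy $\min\{e_i,e_j\}\leq v(i-j)$ for $i\neq j$. Put $h(n)=\sum_j\nu_n(k_j)(1+e_j)$, where $0\cdot\infty=0$. Let $\ell>-c$ be an integer such that
$$
e_j<\frac\gamma2-1+2|j-\ell|\qquad\text{whenever }\nu_{c+\ell}(k_j)>0 .
$$
Then $c+\ell$ is a vertex of the polygon of $h$.
\end{lemma}

\begin{proof}
We replace $e_j$ by $0$ whenever $\nu_{c+\ell}(k_j)=0$. This keeps $h(c+\ell)$ and does not increase the other values. As $\gamma\geq4$, we may thus assume that the displayed inequality holds for all $j$, and that almost all $e_j$ vanish.

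The second difference of $n\mapsto\nu_n(\kappa)$ receives the contributions $+1$ at $d^\ur_\kappa$, $+1$ at $d^\Iw_\kappa-d^\ur_\kappa$ and $-2$ at $\frac12d^\Iw_\kappa$. Let $I$ be an interval of $L+1$ positive integers which contains $c+\ell$. By Theorem \ref{ghost} (b), at least $\gamma+\frac{p+1}2L$ weights $\kappa$ have $d^\ur_\kappa\in I$. At least $L/2$ weights have $d^\Iw_\kappa-d^\ur_\kappa\in I$, because this sequence starts at a value $\leq2$ and increases by steps $1$ or $2$.

Let $e_{j_0}$ be the largest $e_j$ with $c+j\in I$. The others satisfy $e_j\leq v(j-j_0)$, so their sum is at most $L/(p-1)$ by the bound $v(n!)\leq n/(p-1)$. Writing $h''$ for the second difference, we obtain
\begin{align*}
\sum_{n\in I}h''(n)&\geq\gamma+\frac{p+2}{2}L-2\Big(L+1+e_{j_0}+\frac{L}{p-1}\Big)\\
&\geq\gamma-2+4L-2e_{j_0}>0 .
\end{align*}
Here we used $p\geq11$ and $|j_0-\ell|\leq L$.

The slope of a chord starting at $c+\ell$, minus the slope of a chord ending there, equals $\sum_n\tau(n)h''(n)$ for a tent function $\tau$ with peak at $c+\ell$. Such a $\tau$ is a positive combination of characteristic functions of intervals $I$ as above. So the difference is positive. Since $h''(n)\geq2$ for large $n$, the least slope of the chords starting at $c+\ell$ is attained. The lemma follows.
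\end{proof}

We call an integer $\ell$ \emph{good} if
$$
v(j)\leq\beta-1+|j-\ell|\qquad\text{for all integers }j\neq0 .
$$
Thus $0$ is good, and $-\ell$ is good if $\ell$ is. If $\ell-1$ or $\ell$ is not good, then for some $i\geq0$ one of the numbers $\ell+i$ and $\ell-1-i$ is a nonzero multiple of $p^{\beta+i}$. For $1\leq\ell\leq c$ this forces $i=O(\log k)$. Hence among any $X$ consecutive integers $\ell$ in $[1,c]$ one has
\begin{equation}\label{count}
\#\{\ell:\ \ell-1\text{ or }\ell\text{ is not good}\}\leq\sum_{i\geq0}\frac{2X}{p^{\beta+i}}+O(\log k)=\eta X+O(\log k).
\end{equation}
Since $\eta\leq1/5$, the gaps between good integers in $[0,c]$ are $O(\log k)$. We fix a good integer $\ell_1$ with $D<\ell_1\leq c$, and we let $\ell_0=D-O(\log k)$ be the largest good integer $\leq D$.

Let $h$ be the sequence of Lemma \ref{vertex} for $e_0=0$ and $e_j=v(j)$, $j\neq0$. We put
$$
\Delta_i=h(c+i)-\frac{k-2}{2}\,i,\qquad i\geq-c .
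$$
Every good $\ell>-c$ is a vertex of the polygon of $\Delta$, and $\Delta_i=\Delta_{-i}$ for $|i|\leq D$ by Theorem \ref{ghost} (d). In particular the slopes of this polygon on $[0,\ell_0]$ are positive. Because $\pm\ell_0$ are vertices, there is a number $M_0$, strictly larger than all these slopes, such that
\begin{equation}\label{M0}
\Delta_i\geq\Delta_{\ell_0}+(|i|-\ell_0)M_0\qquad\text{for }|i|>\ell_0 .
\end{equation}
Taking $i=-c$ and using $h(0)=0\leq h(c-\ell_0)$, one sees that $M_0\leq\frac{k-2}2$. We define
$$
\psi(\mu)=\min_{0\leq i\leq\ell_0}(\Delta_i-i\mu).
$$

\begin{proposition}\label{key}
Let $B$ be the disc of weights $k+t$ with $v(t)\geq\lambda$. Then $c+\ell_1$ is a vertex of the ghost polygon at every $w\in B$. If $\alpha=v(t)$ and $\xi$ is a real number with $\alpha+|\xi|\leq M_0$, then
$$
\min_{-c\leq i\leq\ell_1}\Big\{v(G_{c+i}(w))-i\Big(\frac{k-2}2+\xi\Big)\Big\}=D\alpha+\psi(\alpha+|\xi|).
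$$
\end{proposition}

\begin{proof}
By \eqref{range} and \eqref{coord}, on $B$ one has $e_j=v(j)$ for every $j\neq0$ which occurs in some $G_n$ with $n\leq2c$. As $\nu_{c+\ell_1}(k)=0$, the first statement follows from Lemma \ref{vertex}. We put $\mu=\alpha+|\xi|$. The $i$-th term of the minimum is
$$
\Delta_i+\alpha(D-|i|)_+-i\xi\ \geq\ D\alpha+\Delta_i-|i|\mu\ \geq\ D\alpha+\psi(\mu).
$$
The last inequality follows from the symmetry of $\Delta$ if $|i|\leq\ell_0$, and from \eqref{M0} otherwise. Both inequalities are equalities when $|i|$ realizes $\psi(\mu)$ and $i\xi\geq0$.
\end{proof}

By a \emph{large slope} we mean a slope $M>\lambda$ of the polygon of $\Delta$ on $[0,\ell_0]$. Its horizontal length is denoted by $l(M)$. We call an index $\ell$ \emph{regular} if $\lambda<\ell\leq\ell_0$, both $\ell-1$ and $\ell$ are good, and $M_\ell=\Delta_\ell-\Delta_{\ell-1}$ exceeds $\lambda$. Then $M_\ell$ is a large slope of length one.

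\begin{lemma}\label{many}
Every large slope has length $O(\log k)$, and the sum of these lengths is $D-O(\log k)$. There are at least $(1-\eta)D-O(\log k)$ regular indices.
\end{lemma}

\begin{proof}
The first statement follows from the bound on the gaps between good integers. For those $\ell\in[1,\ell_0]$ with $\ell-1$ and $\ell$ good, the numbers $\Delta_\ell-\Delta_{\ell-1}$ are strictly increasing positive integers. So at most $\lambda$ of them are $\leq\lambda$. The other two statements now follow from \eqref{count}.
\end{proof}

\section{A Hecke Module over an Annulus and Congruences Between Newforms of Opposite Signs}
In this section $m$ is arbitrary. Our aim is the following

\begin{theorem}\label{general}
Let $M$ be a large slope and put $s=m\,l(M)$. Then each of $S^+$ and $S^-$ contains exactly $s$ eigenforms $f$ with $M(f)=M$. If $f$ is one of them and $g_1,\dots,g_s$ are those of the opposite sign, then
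$$
\sum_{i=1}^s\delta(f,g_i)\geq M-\lambda .
$$
\end{theorem}

Together with \eqref{dim} and Lemma \ref{many} this implies Theorem \ref{introgeneral}. We fix a rational number $R$ with $0<R<M-\lambda$, and we let $A$ be the annulus $|v(x)|\leq R$.

\begin{proposition}\label{module}
There is a free $\sO(A)$-module $\sN$ of rank $s$, with commuting operators $z$ and $T_q$, $q\nmid Np$, which has the following properties.
\begin{itemize}
\item[(i).] On every fiber of $\sN$ the eigenvalues of $z$ have valuation $M$.
\item[(ii).] Let $x\neq\pm1$, and let $(z,(a_q))$ be a system of eigenvalues on the fiber at $x$. Then there is an overconvergent $\bar r$-eigenform of weight $k+z(x-x^{-1})$ with $U_p$-eigenvalue $p^{(k-2)/2}x$ and $T_q$-eigenvalues $a_q$.
\item[(iii).] The fiber at $x=\varepsilon$ is the span of the eigenforms $f\in S^\varepsilon$ with $M(f)=M$, and $z$ acts on $f$ by $-\varepsilon/\sL(f)$.
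\end{itemize}
\end{proposition}

Let us see first how the theorem follows.

\begin{proof}[Proof of Theorem \ref{general}]
The first statement follows from (iii). Let $f$ have sign $\varepsilon$ and put $Z=-\varepsilon\sL(f)z$. The operator $Z$ acts on $f$ by $1$ and on $g_i$ by $-\sL(f)/\sL(g_i)$. Let $T$ be a finite linear combination of $Z$ and the $T_q$ with integral coefficients. Its eigenvalues on all fibers of $\sN$ are integral. So every coefficient $\sum_nb_nx^n$ of its characteristic polynomial is bounded by $1$ on $A$, which gives $v(b_n)\geq|n|R$. Hence the characteristic polynomials at $x=1$ and $x=-1$ are congruent modulo $p^R$. Evaluating them at the eigenvalue $T(f)$, we get
$$
\sum_{i=1}^s v\big(T(f)-T(g_i)\big)\geq R .
$$
The infimum in $\delta(f,g_i)$ is attained, because the eigenvalues lie in a finite extension of $\Q_p$. As the residue field of $\C_p$ is infinite, one can choose $T$ with $v(T(f)-T(g_i))=\delta(f,g_i)$ for all $i$. Finally we let $R$ tend to $M-\lambda$.
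\end{proof}

\begin{proof}[Proof of Proposition \ref{module}]
Let $\sM$ be the module of the vertex $c+\ell_1$ over the disc $B$ of Proposition \ref{key}. It is free, and we fix a basis. Let $u(t)$ and $T_q(t)$ be the matrices of $p^{-(k-2)/2}U_p$ and $T_q$. The fiber at $t=0$ decomposes as $S^+\oplus S^-\oplus S^0$, where $u(0)=\pm1$ on $S^\pm$ and $u(0)$ has no unit eigenvalue on $S^0$. Let $P_+,P_-,P_0$ be the projectors, regarded as constant matrices. They commute with $u(0)$ and with the $T_q(0)$.

We substitute
$$
t=z(x-x^{-1}),\qquad x\in A,\quad v(z)\geq\lambda+R,
$$
and we put
$$
Q=(x-1)P_++(x+1)P_-+P_0,\qquad K=\big(x-u(t)\big)Q^{-1}.
$$
The matrix
$$
tQ^{-1}=z\big((1+x^{-1})P_++(1-x^{-1})P_-+(x-x^{-1})P_0\big)
$$
has no pole at $x=\pm1$. Writing $u(t)=u(0)+tu_1(t)$, we find that
\begin{equation}\label{K}
K=P_++P_-+\big(x-u(0)\big)P_0-u_1(t)\,tQ^{-1}
\end{equation}
is analytic in $(z,x)$. For the same reason $QT_q(t)Q^{-1}$ is analytic, and
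\begin{equation}\label{commute}
T_q(t)K=K\cdot QT_q(t)Q^{-1}.
\end{equation}

\begin{claim}\label{gauss}
There are a constant $b$ and an integer $n_0$, independent of $R$, such that the Gauss valuation of $x^{-n_0}\det K$ at $v(z)=\mu$, $v(x)=\xi$ equals
$$
b+m\big(D\mu+\psi(\mu)\big)
$$
for all rational $\mu$ and $\xi$ with $\lambda+R\leq\mu\leq M_0$ and $|\xi|\leq R$.
\end{claim}

{\itshape Proof of Claim:} We put $F(t,x)=\det(x-u(t))$, $\alpha=\mu-|\xi|$ and $\sigma=\frac{k-2}2+\xi$. Note that $\alpha\geq\lambda$, and that $\sigma>0$ because $M_0\leq\frac{k-2}2$. Let $v(t)=\alpha$, and let $\sigma_1,\dots,\sigma_d$ be the slopes of $U_p$ on the fiber $\sM_t$. The Gauss valuation of $F(t,\cdot)$ at $v(x)=\xi$ is
$$
d\xi+\sum_{j=1}^d\min\{0,\sigma_j-\sigma\}=d\xi-d_0\sigma+m\min_{0\leq n\leq c+\ell_1}\{v(G_n(w))-n\sigma\}
$$
by Theorem \ref{ghost} (a). Here $d_0$ is a fixed integer which accounts for the slope zero. By Proposition \ref{key} this has the form $b+n_1\xi+m(D\alpha+\psi(\mu))$ with $b$ constant and $n_1$ a fixed integer. The value is the same for all $t$ of valuation $\alpha$, so it is the Gauss valuation of $F$ at $(\alpha,\xi)$. Since $x-x^{-1}$ has Gauss valuation $-|\xi|$, it is also that of $F(z(x-x^{-1}),x)$ at $(\mu,\xi)$.

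By \eqref{dim} the Gauss valuation of $\det Q$ is $2mD\min\{\xi,0\}=mD(\xi-|\xi|)$. In the difference the terms with $|\xi|$ cancel, and the claim follows with $n_0=n_1-mD$.\\

We write $x^{-n_0}\det K=\sum_jc_j(x)z^j$. The function of $\mu$ in Claim \ref{gauss} is concave and piecewise linear. Let $j_2$ and $j_1$ be its slopes just below and just above $\mu=M$. Then $j_2-j_1=m\,l(M)=s$. The claim holds also for a slightly larger $R$, and the value in it does not depend on $\xi$. Therefore, for $\mu$ just below (resp. just above) $M$, the monomial $z^{j_2}x^0$ (resp. $z^{j_1}x^0$) strictly dominates all the others over the whole of $A$.

It follows that $c_{j_1}$ and $c_{j_2}$ are units of constant absolute value on $A$. On the circle $Y=\{v(z)=M\}$ the terms of degrees $j_1$ and $j_2$ have maximal norm, and the terms of degree outside $[j_1,j_2]$ have strictly smaller norm. By Weierstrass preparation, $\sO(Y\times A)/(\det K)$ is finite free of rank $s$ over $\sO(A)$.

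We define $\sN$ to be the cokernel of $K$ over $\sO(Y\times A)$. The $T_q$ act on it by \eqref{commute}. It is killed by $\det K$, hence finite over $\sO(A)$. Its fiber at $x$ is the cokernel of a square matrix over the principal ideal domain $\sO(Y)$, whose determinant has $s$ zeros. So all fibers have dimension $s$, and $\sN$ is free of rank $s$ over the principal ideal domain $\sO(A)$.

Property (i) holds by construction. For $x\neq\pm1$ the matrix $Q$ is invertible, so $K$ and $x-u(t)$ have the same cokernel. This gives (ii). For $x=\varepsilon$ one has $t=0$, and \eqref{K} becomes
$$
K=P_++P_-+\big(\varepsilon-u(0)\big)P_0-2z\,u'(0)P_\varepsilon .
$$
This matrix maps $(S^{-\varepsilon}\oplus S^0)\otimes\sO(Y)$ isomorphically onto itself. So the fiber of $\sN$ is the cokernel of $1-2zP_\varepsilon u'(0)P_\varepsilon$ on $S^\varepsilon\otimes\sO(Y)$, with the usual action of the $T_q$.

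The space $S^\varepsilon$ is spanned by newforms of levels $N'p$, $N'\mid N$, and their images under the degeneracy maps. Each such form $f$ extends, by its Coleman family, to a local section $f_t$ of $\sM$ with $u(t)f_t=p^{-(k-2)/2}a_p(k+t)f_t$. We differentiate at $t=0$ and apply $P_\varepsilon$. By \eqref{GS} we get
$$
P_\varepsilon u'(0)f=-\tfrac12\,\varepsilon\sL(f)f .
$$
Hence the fiber is $\bigoplus_f\sO(Y)/(1+\varepsilon\sL(f)z)$. This proves (iii).
\end{proof}

\section{Lower Bound of the Depth of Congruences in the Case of Multiplicity One}
In this section we assume $m=1$. The term $\lambda$ in Theorem \ref{general} comes from the small radius of the disc $B$. For a regular index both ends of the annulus can be continued over most of weight space, and this improves the congruence.

\begin{theorem}\label{sharp}
Assume $m=1$. Let $\ell$ be a regular index and $M=M_\ell$. Then there is exactly one eigenform $f\in S^+$ and exactly one eigenform $g\in S^-$ with $M(f)=M(g)=M$. They satisfy $v(\sL(f)+\sL(g))\geq-\lambda$ and
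$$
v\big(a_q(f)-a_q(g)\big)\geq M+1\qquad\text{for all primes }q\nmid Np .
$$
\end{theorem}

Theorem \ref{introsharp} follows from this by Lemma \ref{many}, because each of $S^+$ and $S^-$ has dimension $D+O(\log k)$ by \eqref{dim} and Theorem \ref{general}.

\begin{proof}
Here $s=1$. So the existence and uniqueness of $f$ and $g$, as well as the bound for $\sL(f)+\sL(g)$, are contained in Theorem \ref{general}. We fix $q$. The operators $z$ and $T_q$ act on $\sN$ by functions $z(x)$ and $T(x)$ on $A$, and we have to show that $|T(1)-T(-1)|\leq p^{-M-1}$.\\

{\bf Step 1. Continuation over weight space.} For $0<|j|<2k$ with $k_j\geq2$ we put $\rho_j=|w_k-w_{k_j}|=p^{-1-v(j)}$. Let $\Omega$ be the complement in the open unit disc of the closed discs
$$
H_0=\{|w-w_k|\leq p^{-M-1}\},\qquad H_j=\{|w-w_{k_j}|\leq\rho_j^2\}.
$$
We claim that $c+i$ is a vertex of the ghost polygon at every $w\in\Omega$, for $i=\pm(\ell-1)$ and $i=\pm\ell$. There are three cases.

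If $v(w)<1$, all the numbers $v(w-w_\kappa)$ are equal. After rescaling, Lemma \ref{vertex} applies with all $e_j=0$.

If $w$ is a weight $k+t$ with $0\leq v(t)<\lambda$, we use \eqref{range} and \eqref{coord}. One has $e_0<\lambda\leq|i|$. For $j\neq0$, since $w\notin H_j$ and $i$ is good,
$$
e_j<1+2v(j)\leq2\beta-1+2|j-i|\leq\frac\gamma2-1+2|j-i| .
$$
So Lemma \ref{vertex} applies again.

If $\lambda\leq v(t)<M$, we regard the minimum in Proposition \ref{key} as a function of $\xi$. At $\xi=M-v(t)$ its derivative jumps from $-(\ell-1)$ to $-\ell$, and it behaves symmetrically at $\xi=v(t)-M$. This proves the claim. It shows also that in this case the ghost polygon has slope $\frac{k-2}2\pm(M-v(t))$ between $c\pm(\ell-1)$ and $c\pm\ell$.

For $w\in\Omega$ let $T_\pm(w)$ be the $T_q$-eigenvalue of the unique eigenform which belongs to the segment between $c\pm(\ell-1)$ and $c\pm\ell$. It is the difference of the traces of $T_q$ on the modules of two consecutive vertices. Hence $T_\pm$ is analytic on $\Omega$ and bounded by $1$.

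Let $x\in A$ have valuation $\xi\neq0$, and let $w(x)$ be the weight $k+t$ with $t=z(x)(x-x^{-1})$. Then $v(t)=M-|\xi|$, and the eigenform of Proposition \ref{module} (ii) has slope $\frac{k-2}2+\xi$. Therefore
\begin{equation}\label{match}
T(x)=T_\pm(w(x)),\qquad\text{where $\pm$ is the sign of $\xi$.}
\end{equation}

{\bf Step 2. Laurent expansion around $w_k$.} We use the Mittag-Leffler decomposition (see section 2.2 of \cite{FP}) on affinoids exhausting $\Omega$. It writes $T_\pm$ as the sum of a function on the open unit disc and of one principal part for each maximal disc among $H_0$ and the $H_j$. Every summand is bounded by $1$.

The principal part at $H_j$, $j\neq0$, vanishes at infinity. So it is bounded by $\rho_j^2/|w-w_{k_j}|$, which equals $\rho_j$ on the disc $|w-w_k|<\rho_j$. By the Schwarz lemma, every summand $\varphi$ other than the principal part at $H_0$ satisfies $|\varphi(w)-\varphi(w_k)|\leq|w-w_k|$ on $B$. Thus in the expansion $T_\pm=\sum_nb_n^\pm(w-w_k)^n$ on $B\setminus H_0$ one has
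\begin{equation}\label{positive}
\max_{n>0}|b_n^\pm|\rho^n\leq\rho\qquad\text{for }\rho\leq p^{-\lambda-1}.
\end{equation}

{\bf Step 3. Convexity.} We write $T(x)=\sum_nb_nx^n$ and consider the oscillation
$$
\omega(\xi)=\sup_{v(x)=v(x')=\xi}|T(x)-T(x')|=\max_{n\neq0}|b_n|p^{-n\xi}.
$$
The last expression is a continuous convex function of the real variable $\xi\in[-R,R]$.

Let $\xi$ be rational with $0<|\xi|<R$. The function $z(x)$ has constant absolute value on $A$. Hence on the circle $v(x)=\xi$ the function $w(x)-w_k$ is a constant times $x^{\pm1}(1+\epsilon(x))$ with $|\epsilon|<1$. So $w(x)$ maps this circle isomorphically onto the circle $|w-w_k|=\rho$, where $\rho=p^{|\xi|-M-1}$. By \eqref{match}
$$
\omega(\xi)=\max_{n\neq0}|b_n^\pm|\rho^n .
$$
Now suppose that $\omega(0)>p^{-M-1}$. Then $\omega(\xi)>\rho$ for all small $\xi\neq0$, and by \eqref{positive} the maximum is attained only at negative $n$. Thus $\omega$ is a strictly decreasing function of $|\xi|$ on each side of $0$, near $0$. This contradicts convexity. We conclude that
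$$
|a_q(f)-a_q(g)|=|T(1)-T(-1)|\leq\omega(0)\leq p^{-M-1}.\qedhere
$$
\end{proof}

\end{document}
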